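\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Exp}{exp}
\newcommand{\aw}{\mathfrak a_{\mathrm w}}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\covED}{\operatorname{cov}^*(\ED)}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\numberwithin{equation}{section}

\title{Productively pseudocompact MAD families without $\mathfrak b=\mathfrak c$}
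\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a cardinal $\aw$ with $\mathfrak b\leq\aw\leq\mathfrak a$ and prove that, if $\aw=\mathfrak c$, every infinite almost disjoint family of size less than $\mathfrak c$ extends to a MAD family whose Isbell--Mr\'owka space has a pseudocompact Vietoris hyperspace. Moreover, the product of any power of this hyperspace with any pseudocompact Tychonoff space is pseudocompact. The hypothesis is strictly weaker than $\mathfrak b=\mathfrak c$, and it can hold while the previously known sufficient conditions fail. We also prove extension theorems that do not require $\aw=\mathfrak c$.
\end{abstract}

\maketitle

\section{Introduction}

The nonempty closed subsets of a space $X$, with the Vietoris topology, form its hyperspace $\Exp(X)$. Compactness passes from $X$ to $\Exp(X)$, but pseudocompactness need not, and Ginsburg \cite{Gi} asked which spaces have a pseudocompact hyperspace. Isbell--Mr\'owka spaces are a basic test case. The space $\Psi(\A)$ of an infinite almost disjoint (AD) family $\A$ is pseudocompact exactly when $\A$ is maximal (MAD). The family itself is called \emph{pseudocompact} when $\Exp(\Psi(\A))$ is. The following question goes back to \cite{HHM}.

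\begin{problem}\label{prob}
Does ZFC prove that there is a pseudocompact MAD family?
\end{problem}

All MAD families are pseudocompact under $\mathfrak p=\mathfrak c$, and some are not under $\mathfrak h<\mathfrak c$ \cite{HHM}. Corral and Rodrigues obtained pseudocompact MAD families from $\mathfrak a<\mathfrak s$ \cite{CR}, and also from $\mathfrak{ap}=\mathfrak c$ and from $\diamondsuit(\mathfrak b)$ (see \cite[Section~1]{RY}).

Pseudocompact MAD families \emph{exist generically} if every infinite AD family of size less than $\mathfrak c$ is contained in one. Guzm\'an, Hru\v s\'ak, Rodrigues, Todor\v cevi\'c and Tomita \cite{GHRTT} showed that this can fail. They also showed that it holds if the Nov\'ak number $n(\omega^*)$ exceeds $\mathfrak c$, or if there is a $P_{\mathfrak c}$-point. The work closest to ours is that of Rodrigues and Ynone \cite{RY}, who proved generic existence under $\mathfrak b=\mathfrak c$. We weaken their hypothesis and strengthen their conclusion.

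A \emph{fin-sequence} is a sequence $C=(C_n)_{n\in\omega}$ of pairwise disjoint nonempty finite subsets of $\omega$, called \emph{blocks}. We say that $X\subseteq\omega$ is \emph{$C$-wide} if $\sup_n|X\cap C_n|=\infty$, and \emph{$C$-thin} otherwise.

\begin{definition}
The cardinal $\aw$ is the least size of an AD family $\B$ for which there is a fin-sequence $C$ such that $\omega\setminus\bigcup F$ is $C$-wide for every finite $F\subseteq\B$, while every $C$-wide set has infinite intersection with some member of $\B$.
\end{definition}

Proposition~\ref{prop:bounds} shows that
\[
 \max\bigl\{\mathfrak b,\ \min\{\nonM,\mathfrak a(\ED)\}\bigr\}\leq\aw\leq\mathfrak a.
\]
The invariants of the ideal $\ED$ are recalled in Section~\ref{sec:prelim}. Call $\A$ \emph{productively pseudocompact} if $\Exp(\Psi(\A))^\kappa\times Y$ is pseudocompact for every cardinal $\kappa$ and every pseudocompact Tychonoff space $Y$.

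\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item\label{it:c} $\aw=\mathfrak c$;
\item\label{it:bs} $\mathfrak b\leq\mathfrak s\leq\aw$;
\item\label{it:sb} $\mathfrak s<\min\{\mathfrak b,\covED\}$.
\end{enumerate}
Then every infinite AD family of size less than $\aw$ is contained in a productively pseudocompact MAD family.
\end{theorem}

Case \ref{it:c} includes the theorem of \cite{RY}. The next result shows that it goes further.

\begin{theorem}\label{thm:model}
It is consistent, relative to ZFC, that $\omega_1=\mathfrak b<\aw=\mathfrak c=\omega_2$ and there are no $P_{\mathfrak c}$-points.
\end{theorem}

In this model $\mathfrak h$ and $\mathfrak{ap}$ equal $\omega_1$ and $\mathfrak a=\mathfrak c$. So none of the sufficient conditions listed above holds, and yet pseudocompact MAD families exist generically. Theorem~\ref{thm:main} also has consequences that do not mention $\aw$.

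\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\nonM=\mathfrak a(\ED)=\mathfrak c$, then productively pseudocompact MAD families exist generically.
\item If $\mathfrak s=\mathfrak b$ or $\mathfrak s<\mathfrak b<\nonM$, then every infinite AD family of size less than $\mathfrak b$ is contained in a productively pseudocompact MAD family.
\item If there is no pseudocompact MAD family, then either $\covED\leq\mathfrak s<\mathfrak b$ or $\max\{\mathfrak b,\mathfrak a(\ED)\}<\mathfrak s\leq\mathfrak a$.
\end{enumerate}
\end{corollary}

We do not solve Problem~\ref{prob}: our methods leave open the two configurations in (c) when $\aw<\mathfrak c$.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Bl} for cardinal invariants and \cite{RY} for the remaining notation. Thus $X\perp\A$ means that $X\cap a$ is finite for all $a\in\A$, and $\mathcal I(\A)$ is the ideal generated by $\A$ and the finite sets. For a fin-sequence $C$ we put $\pi_C(X)=\{n:X\cap C_n\neq\varnothing\}$. In $\Psi(\A)=\omega\cup\A$ the integers are isolated, and the basic neighborhoods of $a\in\A$ are the sets $\{a\}\cup(a\setminus k)$. A set $x$ \emph{splits} $X$ if $X\cap x$ and $X\setminus x$ are both infinite. We write $x^0=x$ and $x^1=\omega\setminus x$.

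When $C$ is fixed we simply say wide and thin. Every $\subseteq^*$-decreasing sequence $(Y_n)_{n\in\omega}$ of wide sets has a wide pseudointersection: for each $n$, take $n$ points of $Y_0\cap\dots\cap Y_n$ from a single block. Let $\N_C(\A)$ be the ideal generated by $\A$ and the thin sets. Applying the definition of $\aw$ to the nonempty sets $X\cap C_n$ gives the following.
\begin{equation}\label{eq:aw}
\text{If $\B$ is AD, $|\B|<\aw$ and $X\notin\N_C(\B)$, then $X$ has a wide subset $W\perp\B$.}
\end{equation}

Let $\Delta=\{(j,i):i\leq j<\omega\}$. The ideal $\ED$ consists of the subsets of $\Delta$ that are thin for the partition of $\Delta$ into columns. The cardinal $\covED$ is the least size of a subfamily of $\ED$ such that every infinite subset of $\Delta$ has infinite intersection with one of its members. The cardinal $\mathfrak a(\ED)$ is the least size of an infinite maximal antichain in $\mathcal P(\Delta)/\ED$. We use the equality
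\begin{equation}\label{eq:nonM}
 \nonM=\max\{\mathfrak b,\covED\}
\end{equation}
of Hru\v s\'ak, Meza-Alc\'antara and Minami \cite{HMM}.

\begin{lemma}\label{lem:thin}
Let $X$ be wide, and let $\mathcal T$ be a family of fewer than $\covED$ sets, each having thin intersection with $X$. Then $X$ has a wide subset almost disjoint from every member of $\mathcal T$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint sets $s_{j,i}\subseteq X$ of size $j$, for $(j,i)\in\Delta$, so that $s_{j,0},\dots,s_{j,j}$ lie in a single block. For $T\in\mathcal T$, the set $\{(j,i):T\cap s_{j,i}\neq\varnothing\}$ belongs to $\ED$. Some infinite $Y\subseteq\Delta$ is almost disjoint from all these sets, and $\bigcup_{(j,i)\in Y}s_{j,i}$ is as required.
\end{proof}

\begin{proposition}\label{prop:bounds}
$\max\{\mathfrak b,\min\{\nonM,\mathfrak a(\ED)\}\}\leq\aw\leq\mathfrak a$.
\end{proposition}

\begin{proof}
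Given a MAD family, take distinct members $a_k$ and a fin-sequence such that $C_n$ contains $n+1$ points of each of $a_0,\dots,a_n$. This shows that $\aw\leq\mathfrak a$. For the lower bounds, let $\B$ be AD with $\omega\notin\N_C(\B)$. We look for a wide $W\perp\B$.

Suppose that $|\B|<\mathfrak b$. We first find sets $Z_j$, for $j\in\omega$, such that $Z_j$ has at least $j$ points in infinitely many blocks and each $a\in\B$ is almost disjoint from all but finitely many $Z_j$. If $\B$ has infinitely many wide members, use distinct ones. Otherwise remove the wide members from $\omega$, obtaining a wide set $X$ that has thin intersection with every member of $\B$. We choose $Z_j$ and finite $F_j\subseteq\B$ recursively. The set $X\setminus\bigcup(F_0\cup\dots\cup F_{j-1})$ is wide, so it contains $j$ disjoint selectors of one infinite set of blocks. Shrinking this set of blocks $j$ times, arrange that each selector is either contained in a member of $\B$ or almost disjoint from all of them. Let $Z_j$ be the union of the selectors and $F_j$ the set of members that occur. The $F_j$ are pairwise disjoint, so the $Z_j$ are as required.

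We now diagonalize as in \cite[Lemma~4.1]{RY}. Since $|\B|<\mathfrak b$, there is $g\in\omega^\omega$ such that, for each $a\in\B$, we have $a\cap Z_j\subseteq g(j)$ for almost all $j$. Form $W$ by taking, for each $j$, exactly $j$ points of $Z_j\setminus g(j)$ from a single block.

Suppose now that $\mathfrak b\leq|\B|<\min\{\nonM,\mathfrak a(\ED)\}$. There are injections in both directions between $\bigcup_nC_n$ and $\Delta$ that map distinct blocks into distinct blocks. The Cantor--Schr\"oder--Bernstein construction therefore gives a bijection preserving thinness in both directions. Hence $\mathcal P(\omega)$ modulo the thin sets is isomorphic to $\mathcal P(\Delta)/\ED$. The wide members of $\B$ form an antichain in this algebra. It is not maximal: use $\omega\notin\N_C(\B)$ if it is finite, and $|\B|<\mathfrak a(\ED)$ if it is infinite. So some wide $X$ has thin intersection with every member of $\B$. By \eqref{eq:nonM} we have $|\B|<\covED$, and Lemma~\ref{lem:thin} applies.
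\end{proof}

The next criterion combines the reduction to fin-sequences of Rodrigues and Tomita \cite{RT} with the kind of condition that Frol\'ik \cite{Fr} used for products. Compare also the criteria in \cite[Section~2]{GHRTT}.

\begin{lemma}\label{lem:criterion}
Let $\A$ be an infinite AD family. Suppose that for every fin-sequence $C$ there is an infinite $I_C\subseteq\omega$ with the following property:
\begin{enumerate}
\item[$(*)$] if $\U$ is a free ultrafilter, $Z\in\U$, $Z\subseteq I_C$ and $f\in\prod_{n\in Z}C_n$, then there is $a\in\A$ such that $\pi_C(a)\in\U$ and $a\cap f[Z]$ is infinite.
\end{enumerate}
Then $\A$ is productively pseudocompact.
\end{lemma}

\begin{proof}
A \emph{$\U$-limit} of a sequence of sets $(V_n)$ is a point each of whose neighborhoods meets $V_n$ for $\U$-many $n$. We claim that for every sequence $(V_n)$ of nonempty open subsets of $\Exp(\Psi(\A))$ there is an infinite $I$ such that $(V_n)$ has a $\U$-limit for every free ultrafilter $\U\ni I$.

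Choose finite nonempty sets $F_n\subseteq\omega$ with $F_n\in V_n$. Passing to a subsequence, we may assume that $F_n$ converges pointwise to some $R\subseteq\omega$, and that the sets $C_n=F_n\setminus R$ are pairwise disjoint and either all empty or all nonempty. Let $I=\omega$ in the first case and $I=I_C$ in the second. Given $\U\ni I$, let $H$ be the set of $\U$-limits of $(F_n)$ in $\Psi(\A)$. It is closed and contains $R$.

Every open $G\supseteq H$ contains $F_n$ for $\U$-many $n$. Otherwise there are $Z\in\U$ with $Z\subseteq I$ and points $f(n)\in F_n\setminus G\subseteq C_n$ for $n\in Z$. Take $a$ as in $(*)$. Since $\pi_C(a)\in\U$, we have $a\in H$, and so $a\subseteq^*G$. This is impossible, because $a\cap f[Z]$ is infinite.

Taking $G=\varnothing$ shows that $H\neq\varnothing$. Also, every open set meeting $H$ meets $F_n$ for $\U$-many $n$. Thus every Vietoris neighborhood of $H$ contains $F_n$ for $\U$-many $n$, which proves the claim.

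Now consider a sequence of nonempty basic open boxes in $\Exp(\Psi(\A))^\kappa\times Y$. Only countably many coordinates in $\kappa$ are restricted. Applying the claim to them successively and taking a pseudointersection, we obtain one infinite $I$ that works for all of them. As $Y$ is pseudocompact and Tychonoff, the projections to $Y$ of the boxes indexed by $I$ have an accumulation point. This point is a $\U$-limit for some free $\U\ni I$, and then the boxes have a $\U$-limit in the product. So no such sequence is locally finite, and the product is pseudocompact.
\end{proof}

\section{The construction}

The construction has two steps. We first build a family with many members meeting the same blocks, and then join its members in pairs.

\begin{definition}
An infinite AD family $\A$ is \emph{rich} if, for every fin-sequence $C$ with $\omega\notin\N_C(\A)$, there is an infinite $I\subseteq\omega$ such that $I\subseteq^*\pi_C(a)$ for $\mathfrak c$ many $a\in\A$.
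\end{definition}

The use of a union $w\cup z$ below, in which $w$ supplies the trace and $z$ meets a prescribed set, comes from the proof of the extension lemma in \cite{RY}.

\begin{proposition}\label{prop:glue}
If $\A$ is rich, $\D\subseteq\A$ and $|\D|<\mathfrak c$, then $\D$ is contained in a productively pseudocompact MAD family.
\end{proposition}

\begin{proof}
The family $\A$ is maximal. Indeed, if $Y\perp\A$ were infinite, a partition of $Y$ into blocks of increasing sizes would contradict richness. Hence every $Y\notin\mathcal I(\A)$ has infinite intersection with infinitely many members $a_k$ of $\A$. Choose disjoint blocks $C_n\subseteq Y$ containing $n+1$ points of each of $a_0,\dots,a_n$. Then $\omega\notin\N_C(\A)$, so $Y$ has infinite intersection with $\mathfrak c$ many members of $\A$.

If $\omega\notin\N_C(\A)$, let $I_C$ be given by richness. If $\omega\in\N_C(\A)$, choose a finite $F\subseteq\A$ and an infinite set of indices on which $|C_n\setminus\bigcup F|$ is constant. On these indices the remainder is a union of finitely many selectors. Using maximality once for each selector, we obtain an infinite $I_C$ with $\bigcup_{n\in I_C}C_n\in\mathcal I(\A)$.

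List as $(C^\alpha,Y_\alpha)$, $\alpha<\mathfrak c$, all pairs $(C,Y)$ with $\omega\notin\N_C(\A)$ and $Y\notin\mathcal I(\A)$. Recursively choose $w_\alpha,z_\alpha\in\A\setminus\D$, never using a member twice, such that
\[
 I_{C^\alpha}\subseteq^*\pi_{C^\alpha}(w_\alpha)
 \qquad\text{and}\qquad |z_\alpha\cap Y_\alpha|=\omega.
\]
Let $\A'$ result from $\A$ by replacing each pair $w_\alpha,z_\alpha$ with $w_\alpha\cup z_\alpha$. Then $\A'$ is a MAD family containing $\D$, and $\mathcal I(\A')=\mathcal I(\A)$.

We verify $(*)$ for $\A'$. If $f[Z]\in\mathcal I(\A')$, then $\{n\in Z:f(n)\in a\}\in\U$ for some $a\in\A'$, and this $a$ works. Otherwise $\omega\notin\N_C(\A)$, by the choice of $I_C$. Then $(C,f[Z])=(C^\alpha,Y_\alpha)$ for some $\alpha$, and $w_\alpha\cup z_\alpha$ works. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

To obtain rich families we need three refinement lemmas, which are proved in Section~\ref{sec:lemmas}. Call a transfinite sequence of infinite subsets of $\omega$ \emph{laminar} if no term is split by an earlier term.

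\begin{lemma}\label{lem:laminar}
Given a laminar sequence of length less than $\aw$, every wide set has a wide subset that is split by no term of the sequence.
\end{lemma}

\begin{lemma}\label{lem:unsplit}
Given fewer than $\mathfrak s$ subsets of $\omega$, every wide set has a wide subset that is split by none of them.
\end{lemma}

\begin{lemma}\label{lem:positive}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\A$ is AD and $C$ is a fin-sequence, every decreasing sequence $(Y_n)_{n\in\omega}$ of sets outside $\N_C(\A)$ has a pseudointersection outside $\N_C(\A)$.
\item Assume \ref{it:bs} or \ref{it:sb} of Theorem~\ref{thm:main}. There are sets $y_\gamma$, $\gamma<\mathfrak s$, such that for every AD family $\A$, every fin-sequence $C$ and every $Y\notin\N_C(\A)$, there is $\gamma$ for which neither $Y\cap y_\gamma$ nor $Y\setminus y_\gamma$ is in $\N_C(\A)$.
\end{enumerate}
\end{lemma}

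If $W$ is $C$-wide, there are distinct indices $n_k$ and an injection $\varphi:2^{<\omega}\to W$ mapping $2^k$ into $C_{n_k}$. We call $\varphi$ a \emph{$C$-tree in $W$}. Its \emph{cones} and \emph{branches} are
\[
 W_\sigma=\{\varphi(\rho):\sigma\subseteq\rho\}\quad(\sigma\in2^{<\omega}),
 \qquad
 w_\eta=\{\varphi(\eta\rs k):k\in\omega\}\quad(\eta\in2^\omega).
\]
All branches have the same trace $\pi_C(w_\eta)=\{n_k:k\in\omega\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\D$ be an infinite AD family with $|\D|<\aw$. Fix a list $(C^\alpha)_{\alpha<\mathfrak c}$ in which every fin-sequence appears $\mathfrak c$ times. We build a continuous increasing chain of AD families $\A_\alpha$, starting with $\A_0=\D$. At stage $\alpha$, with $C=C^\alpha$, we act as follows.
\begin{enumerate}[label=(\Alph*)]
\item If $C$ appears for the first time and $\omega\notin\N_C(\A_\alpha)$, we assign a $C$-tree to $C$.
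\item If $C$ already has a tree, we add a new branch of that tree to $\A_\alpha$.
\end{enumerate}
Otherwise we do nothing. The union of the chain will be rich, so Proposition~\ref{prop:glue} will finish the proof. It remains to carry out (A) and (B). Note that $|\A_\alpha|<\mathfrak c$ for all $\alpha<\mathfrak c$.

\smallskip
\emph{Case \ref{it:c}.}
We also build a laminar sequence that includes all members of $\A_\alpha$ among its terms. It starts as an injective enumeration of $\D$ and receives countably many terms at each stage. So its length at any stage is less than $\mathfrak c=\aw$.

For (A), use \eqref{eq:aw} and then Lemma~\ref{lem:laminar} to obtain a wide $W\perp\A_\alpha$ that is split by no current term. Assign to $C$ a $C$-tree in $W$, and append its cones in order of increasing $|\sigma|$. The sequence remains laminar.

For (B), consider a term $R$ appended after the cones of the tree of $C$. No cone splits $R$. So either $R\cap W_\varnothing$ is finite, or there is a unique $\eta_R\in2^\omega$ with $R\subseteq^*W_{\eta_R\rs k}$ for all $k$. Choose $\eta$ different from every $\eta_R$. Then $w_\eta$ is almost disjoint from all these later terms, and no cone of its tree splits it. As a subset of $W$, it is split by no term preceding the cones, and it is almost disjoint from the members of $\A_\alpha$ that precede them. We may therefore add $w_\eta$ to $\A_\alpha$ and append it to the sequence.

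\smallskip
\emph{Cases \ref{it:bs} and \ref{it:sb}.}
In both cases $\mathfrak s\leq\aw$. We adapt the tree method of Shelah \cite{Sh11}, in the form developed by Mildenberger, Raghavan and Stepr\=ans \cite{MRS}. Each node $\tau\in2^{<\mathfrak s}$ carries a label $x_\tau\subseteq\omega$. Initially $x_\tau=y_\gamma$ if $\tau$ has length $|\tau|=\omega\cdot\gamma$, where $y_\gamma$ comes from Lemma~\ref{lem:positive}(b), and $x_\tau=\omega$ otherwise. A set $X$ \emph{follows} $\tau$ if $X\subseteq^*x_{\tau\rs\beta}^{\tau(\beta)}$ for all $\beta<|\tau|$. Sets following incompatible nodes are almost disjoint.

At each stage we mark at most one node. A node is \emph{fresh} if it is not an initial segment, proper or not, of a marked node. We obey three rules.
\begin{itemize}
\item Only fresh nodes are marked.
\item When a member $a$ is added, we mark a node $\tau_a$ of limit length that $a$ follows.
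\item When a tree is assigned to $C$, we mark a node $\tau_C$ whose length has the form $\omega\cdot\gamma+1$, and we relabel the nodes $\tau_C\cat\sigma$ for $\sigma\in2^{<\omega}$. No other labels are changed.
\end{itemize}
Consequently no node is relabeled twice, and nodes of length $\omega\cdot\gamma$ keep their labels. Once a node is marked, the labels of its proper initial segments never change.

For (A), put $\N=\N_C(\A_\alpha)$. For each $Y\notin\N$ there is a unique node $t=t(Y)$ such that
\begin{equation}\label{eq:stem}
 Y\setminus x_{t\rs\beta}^{t(\beta)}\in\N\ \text{ for all }\beta<|t|,
 \qquad Y\cap x_t\notin\N,\qquad Y\setminus x_t\notin\N.
\end{equation}
Indeed, move up the tree for as long as only one side of the current label meets $Y$ in a set outside $\N$. By the choice of the $y_\gamma$, this stops before level $\mathfrak s$.

Put $Y_\varnothing=\omega$ and $Y_{\sigma\cat i}=Y_\sigma\cap x^i_{t(Y_\sigma)}$. For $\eta\in2^\omega$, use Lemma~\ref{lem:positive}(a) to choose a pseudointersection $Y_\eta\notin\N$ of the sets $Y_{\eta\rs n}$. Then $t(Y_\eta)$ extends $t(Y_{\eta\rs n})\cat\eta(n)$ for every $n$, so the nodes $t(Y_\eta)$ are pairwise incompatible. Fewer than $\mathfrak c$ nodes are marked. Hence we can fix $Y=Y_\eta$ such that $t=t(Y)$ is fresh.

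For $\beta<|t|$, choose a finite $F_\beta\subseteq\A_\alpha$ whose union covers $Y\setminus x_{t\rs\beta}^{t(\beta)}$ up to a thin set. Let
\[
 \B=\D\cup\bigcup_{\beta<|t|}F_\beta\cup\{a\in\A_\alpha\setminus\D:\tau_a\subseteq t\}.
\]
Since $|t|<\mathfrak s\leq\aw$, we have $|\B|<\aw$. By \eqref{eq:aw} there is a wide $X\subseteq Y$ with $X\perp\B$. Then $X\setminus x_{t\rs\beta}^{t(\beta)}$ is thin for every $\beta<|t|$.

Let $\gamma$ be least with $|t|\leq\omega\cdot\gamma$. The nodes of length at most $\omega\cdot\gamma$ that are comparable with $t$ carry fewer than $\mathfrak s$ labels, because those of length $\omega\cdot\gamma$ all have label $y_\gamma$. By Lemma~\ref{lem:unsplit}, some wide $W\subseteq X$ is split by none of these labels. Being wide, $W$ follows $t$. Hence it follows a node $\tau_C\supseteq t$ of length $\omega\cdot\gamma+1$, and this node is fresh. Moreover $W\perp\A_\alpha$, since $\tau_a$ is incompatible with $t$ for every $a\in\A_\alpha\setminus\B$.

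Assign to $C$ a $C$-tree in $W$, mark $\tau_C$, and give $\tau_C\cat\sigma$ the label $W_{\sigma\cat0}$ for each $\sigma\in2^{<\omega}$. From now on, each branch $w_\eta$ follows $\tau_C\cat\eta$.

For (B), choose $\eta$ such that $\tau_C\cat\eta$ is fresh. The branch $w_\eta$ is almost disjoint from the members that were present when $\tau_C$ was marked. Let $a$ be a member added later. Then $\tau_a$ is not an initial segment of $\tau_C$. It is not a finite extension of $\tau_C$, because its length is a limit. It does not extend the fresh node $\tau_C\cat\eta$ either. So $\tau_a$ is incompatible with $\tau_C\cat\eta$, and $a\cap w_\eta$ is finite. Add $w_\eta$ to $\A_\alpha$ and mark $\tau_C\cat\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (a) and (b) follow from Theorem~\ref{thm:main}, Proposition~\ref{prop:bounds} and \eqref{eq:nonM}.

For (c), note first that a MAD family of size less than $\mathfrak s$ satisfies $(*)$: take $I_C$ split by none of the traces $\pi_C(a)$. This is the case $\mathfrak a<\mathfrak s$ of \cite{CR}. So $\mathfrak s\leq\mathfrak a$. If $\mathfrak s\leq\aw$, the failure of \ref{it:bs} and \ref{it:sb} gives $\covED\leq\mathfrak s<\mathfrak b$. If $\aw<\mathfrak s$, then Proposition~\ref{prop:bounds} and the inequality $\mathfrak s\leq\nonM$ give $\max\{\mathfrak b,\mathfrak a(\ED)\}<\mathfrak s$.
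\end{proof}

\section{Proofs of the refinement lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:laminar}]
Let $(R_\gamma)_{\gamma<\delta}$ be laminar with $\delta<\aw$, and let $X$ be wide. Say that $R$ \emph{cuts} $Y$ if $Y\cap R$ and $Y\setminus R$ are both wide.

\emph{Step 1: some wide $Y\subseteq X$ is cut by no term.}
Suppose not. For wide $Y\subseteq X$, let $\gamma(Y)$ be the least index of a term that cuts $Y$. Put $Y_\varnothing=X$ and $Y_{\sigma\cat i}=Y_\sigma\cap R^i_{\gamma(Y_\sigma)}$. For $\eta\in2^\omega$, let $Y_\eta\subseteq X$ be a wide pseudointersection of the sets $Y_{\eta\rs n}$.

Any term that cuts $Y_\eta$ also cuts $Y_{\eta\rs n}$, and $R_{\gamma(Y_{\eta\rs n})}$ does not cut $Y_\eta$. Hence $\gamma(Y_\eta)>\gamma(Y_{\eta\rs n})$. Since $R_{\gamma(Y_\eta)}\cap Y_\eta$ is infinite, laminarity gives
\[
 R_{\gamma(Y_\eta)}\subseteq^*R^{\eta(n)}_{\gamma(Y_{\eta\rs n})}\qquad\text{for all }n.
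\]
So $\eta\mapsto\gamma(Y_\eta)$ is injective, contrary to $\delta<\mathfrak c$.

Fix such a $Y$. By shrinking it, assume that $|Y\cap C_n|\to\infty$ along $\pi_C(Y)$. Call a term $R$ \emph{large} if $Y\setminus R$ is thin and \emph{small} if $Y\cap R$ is thin. Every term is of exactly one kind.

\emph{Step 2: some wide $Y'\subseteq Y$ is almost contained in every large term.}
Any two large terms have infinite intersection, so the large terms form a $\subseteq^*$-decreasing sequence. If this sequence has a countable cofinal subset, take a wide pseudointersection inside $Y$.

Otherwise consider, for large $R$, the integer
\[
 m(R)=\limsup_{n\in\pi_C(Y)}|(Y\setminus R)\cap C_n|.
\]
It is nondecreasing along a sequence of uncountable cofinality. Hence it has a constant value $m$ from some large term $S$ onward. The set
\[
 Z=\{n\in\pi_C(Y):|(Y\setminus S)\cap C_n|=m\}
\]
is infinite. Let $R$ be a later large term. For almost all $n\in Z$, the set $(Y\setminus R)\cap C_n$ contains $(Y\setminus S)\cap C_n$ and has at most $m$ elements, so the two sets are equal. Thus $Y'=Y\cap S\cap\bigcup_{n\in Z}C_n$ works.

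\emph{Step 3: avoiding the small terms.}
Let $\B$ consist of the small terms that are not almost contained in an earlier small term. By laminarity, $\B$ is AD. Every small term is almost contained in a member of $\B$, namely the first small term that almost contains it. Each member of $\B$ has thin intersection with $Y'$, so $Y'\notin\N_C(\B)$. By \eqref{eq:aw} there is a wide $W\subseteq Y'$ with $W\perp\B$. This set is almost contained in every large term and almost disjoint from every small term.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unsplit}]
Let $\mathcal X$ be the given family and let $X$ be wide.

Suppose first that $|\mathcal X|<\mathfrak b$. Choose an infinite $I$ along which $|X\cap C_n|\to\infty$. Let $g_k(n)$ be the $k$-th element of $X\cap C_n$; for each $k$, it is defined for almost all $n\in I$. Since $|\mathcal X|<\mathfrak s$, we may shrink $I$ so that, for all $x\in\mathcal X$ and $k\in\omega$, there are $\varepsilon_x(k)\in2$ and $f_x(k)\in\omega$ with
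\[
 g_k(n)\in x^{\varepsilon_x(k)}\qquad\text{for all }n\in I\setminus f_x(k).
\]
For the same reason there is an infinite $K$ on which every $\varepsilon_x$ is eventually constant. Let $h$ eventually dominate every $f_x$. Partition $K$ into sets $K_j$ of size $j$, for $j\geq1$. Choose $n_j\in I$ such that $n_j\geq h(k)$ and $g_k(n_j)$ is defined for all $k\in K_j$. Then $\{g_k(n_j):j\geq1,\ k\in K_j\}$ is wide, and no $x\in\mathcal X$ splits it.

Suppose now that $\mathfrak b\leq|\mathcal X|$. By \cite[Theorem~2.10]{Bl} there are interval partitions $P_\xi$, $\xi<\mathfrak b$, with the following property: for every interval partition $Q$ there is $\xi$ such that infinitely many intervals of $Q$ contain no interval of $P_\xi$. Fix injections $e_\xi:\omega\to X$ mapping each interval of $P_\xi$ into a single block. There are fewer than $\mathfrak s$ sets $e_\xi^{-1}[x]$ with $\xi<\mathfrak b$ and $x\in\mathcal X$, so some infinite $Y$ is split by none of them.

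Choose $Q$ whose $j$-th interval contains at least $2j$ points of $Y$, and take a corresponding $\xi$. An interval containing no interval of $P_\xi$ meets at most two of them. So the intersections of $Y$ with the intervals of $P_\xi$ have unbounded size. Thus $e_\xi[Y]$ is wide, and no $x\in\mathcal X$ splits it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
Put $\N=\N_C(\A)$, and let $(Y_n)$ be a decreasing sequence outside $\N$. We find pairwise disjoint nonempty finite sets $s_m\subseteq Y_m$ such that
\begin{equation}\label{eq:blocks}
 \bigcup_{m\in M}s_m\notin\N\qquad\text{for every infinite }M\subseteq\omega.
\end{equation}
Taking $M=\omega$ then proves (a).

We try to choose distinct $a_j\in\A$ and wide pseudointersections $Z_j\subseteq a_j$ of $(Y_n)$. At step $j$, let $Z$ be a wide pseudointersection of the wide sets $Y_n\setminus\bigcup_{i<j}a_i$. If $Z\cap a$ is thin for all $a\in\A$, then every wide subset of $Z$ lies outside $\N$. In that case we stop, and let $s_m$ consist of $m+1$ new points of $Z\cap Y_m$ from a single block. Otherwise choose $a_j$ such that $Z_j=Z\cap a_j$ is wide.

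If the process never stops, form $s_m$ by taking, for each $j\leq m$, a set of $m+1$ new points of $Z_j\cap Y_m$ from a single block. Then \eqref{eq:blocks} holds, because a set in $\N$ has wide intersection with only finitely many members of $\A$.

For (b), assume first that $\mathfrak b\leq\mathfrak s$. Kamburelis and W\k eglorz \cite{KW} proved that there is a block-splitting family of size $\max\{\mathfrak b,\mathfrak s\}$. This means that, for every fin-sequence, some member of the family contains infinitely many blocks and is disjoint from infinitely many blocks. Such a family works, by \eqref{eq:blocks} applied to the constant sequence $Y_n=Y$.

Under \ref{it:sb}, any splitting family $\{y_\gamma:\gamma<\mathfrak s\}$ works. Suppose that it fails for some $Y\notin\N$. For each $\gamma$, choose $i_\gamma\in2$ and a finite $F_\gamma\subseteq\A$ whose union covers $Y\cap y_\gamma^{i_\gamma}$ up to a thin set. Since $\mathfrak s<\mathfrak b\leq\aw$, some wide $X\subseteq Y$ satisfies $X\perp\bigcup_\gamma F_\gamma$. Then every $X\cap y_\gamma^{i_\gamma}$ is thin. Lemma~\ref{lem:thin} gives an infinite set almost disjoint from every $y_\gamma^{i_\gamma}$. No $y_\gamma$ splits this set, a contradiction.
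\end{proof}

\section{A model of $\mathfrak b<\aw=\mathfrak c$}

We adapt the proofs of the consistency of $\mathfrak b<\mathfrak a$ due to Shelah \cite{Sh84} and Brendle \cite{Br}. Building the filter from $F_\sigma$ approximations, and the criterion used for preserving unboundedness, follow Guzm\'an, Hru\v s\'ak and Mart\'inez-Celis \cite{GHM} and Guzm\'an and Kalajdzievski \cite{GK}. Here we must also make the generic set wide and rule out $P_{\mathfrak c}$-points.

For an ideal $\mathcal J$ with dual filter $\mathcal J^*$, the Mathias forcing $\mathbb M(\mathcal J^*)$ consists of the pairs $(s,F)$ with $s$ finite and $F\in\mathcal J^*$ lying above $s$. We have $(s',F')\leq(s,F)$ if $s\subseteq s'$, $F'\subseteq F$ and $s'\setminus s\subseteq F$. This forcing is $\sigma$-centered, and its generic set is almost disjoint from every member of $\mathcal J$.

\begin{lemma}\label{lem:forcing}
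Assume CH. Let $\mathcal H$ be an unbounded $\leq^*$-increasing $\omega_1$-sequence of increasing functions, and let $\U$ be a free ultrafilter. Let $\B$ be AD with $\omega\notin\N_C(\B)$. There is a proper ideal $\mathcal J\supseteq\N_C(\B)$ such that:
\begin{enumerate}[label=(\alph*)]
\item for every $h\in\mathcal H$ there is $A\in\U$ with $\bigcup_{n\in A}[n,h(n)]\in\mathcal J$;
\item $\mathbb M(\mathcal J^*)$ forces that $\mathcal H$ remains unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an ideal \emph{admissible} if it is $F_\sigma$, contains the thin sets, and generates a proper ideal together with $\B$. The ideal of thin sets is admissible. If some admissible ideal contains $\B$, let $\mathcal J_0$ be such an ideal. Otherwise let $\mathcal J_0$ be the ideal of thin sets. Then:
\begin{enumerate}
\item[$(\dagger)$] for every admissible $\mathcal K\supseteq\mathcal J_0$ there are sets $a_k\notin\mathcal K$, $k\in\omega$, such that every $F_\sigma$ ideal containing $\mathcal K$ and omitting all the $a_k$ is admissible.
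\end{enumerate}
In the first case take $a_k=\omega$. In the second case infinitely many members of $\B$ lie outside $\mathcal K$, since otherwise adding them to $\mathcal K$ would give an admissible ideal containing $\B$. Let the $a_k$ be distinct such members. The union of a finite subfamily of $\B$ is almost disjoint from some $a_k$, and $(\dagger)$ follows.

We obtain $\mathcal J$ as the union of an increasing $\omega_1$-chain of admissible ideals starting with $\mathcal J_0$. At countable limits we take unions. At successor steps we meet, using CH, three kinds of requirements. Let $\mathcal K$ be the current ideal. We use freely that an ideal generated by countably many compact families is $F_\sigma$.

\emph{First kind: a member of $\B$.} We add it to $\mathcal K$, which preserves admissibility.

\emph{Second kind: a function $h\in\mathcal H$.} Take $a_k$ as in $(\dagger)$, and write $\mathcal K$ as an increasing union of compact sets $\mathcal C_j$. By compactness there is an interval partition $(L_j)$ such that $h(\max L_j)\leq\max L_{j+1}$ and no member of $\mathcal C_j$ contains $a_k\cap L_j$ for any $k\leq j$. Choose $i<3$ such that $A=\bigcup\{L_j:j\equiv i\pmod 3\}\in\U$. The set $\bigcup_{n\in A}[n,h(n)]$ misses $L_j$ whenever $j\equiv i+2\pmod3$. Adding it to $\mathcal K$ therefore leaves every $a_k$ outside the ideal. This secures (a).

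\emph{Third kind: a sequence $(X_n)_{n\in\omega}$ of families of nonempty finite sets.} For such a family $X$, let $\mathcal Z(X)$ be the compact family of subsets of $\omega$ that contain no element of $X$. For $h\in\omega^\omega$, put
\[
 X^h=\bigcup_n\{t\in X_n:t\subseteq h(n)\}.
\]
We extend $\mathcal K$ to an admissible $\mathcal K'$ such that
\begin{equation}\label{eq:canjar}
 \mathcal Z(X_n)\cap(\mathcal K')^*\neq\varnothing\text{ for some }n,
 \quad\text{or}\quad
 \mathcal Z(X^h)\subseteq\mathcal K'\text{ for some }h\in\mathcal H.
\end{equation}
If some $A\in\bigcup_n\mathcal Z(X_n)$ is outside the ideal generated by $\mathcal K\cup\B$, add $\omega\setminus A$ to $\mathcal K$. This gives the first alternative.

Otherwise, the ideal $\mathcal K_1$ generated by $\mathcal K$ and all the $\mathcal Z(X_n)$ is admissible. Take $a_k$ as in $(\dagger)$ for $\mathcal K_1$, and write $\mathcal K_1$ as an increasing union of compact sets $\mathcal C_n$. For $k\leq n$, the set $a_k$ cannot be covered by one member of $\mathcal C_n$ and $n$ members of $\mathcal Z(X_n)$. By compactness there is $g(n)$ such that the same is true with $X_n$ replaced by $\{t\in X_n:t\subseteq g(n)\}$. Choose $h\in\mathcal H$ with $h(n)\geq g(n)$ for infinitely many $n$. Then no $a_k$ is covered by a member of $\mathcal K_1$ and finitely many members of $\mathcal Z(X^h)$. So the ideal $\mathcal K'$ generated by $\mathcal K_1\cup\mathcal Z(X^h)$ is admissible, and it satisfies the second alternative.

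This completes the definition of $\mathcal J$, which satisfies \eqref{eq:canjar} for every sequence $(X_n)$. To prove (b), suppose that some condition forces $\dot g$ to dominate $\mathcal H$. There are a stem $s$, an integer $n_0$ and a cofinal $\mathcal H'\subseteq\mathcal H$ such that, for each $h\in\mathcal H'$, some $(s,F_h)$ forces $h(n)\leq\dot g(n)$ for all $n\geq n_0$. Let $X_n$ consist of the nonempty finite sets $t$ above $s$ such that some condition with stem $s\cup t$ forces $\dot g(n)<\max t$.

Every $F\in\mathcal J^*$ contains an element of $X_n$: extend $(s,F\setminus(\max s+1))$ to decide $\dot g(n)$, and then add a large point to the stem. So by \eqref{eq:canjar} there is $h\in\mathcal H$ such that every $F\in\mathcal J^*$ contains an element of $X^h$, and hence infinitely many. If $h\leq^*h'$, then $X^h\setminus X^{h'}$ is finite, so we may assume that $h\in\mathcal H'$.

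Thus there are $n\geq n_0$ and $t\in X_n$ with $t\subseteq F_h\cap h(n)$. A condition with stem $s\cup t$ forcing $\dot g(n)<\max t<h(n)$ is compatible with $(s,F_h)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Assume GCH and $\diamondsuit(S)$, where $S=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. Fix a scale $\mathcal H$ of increasing functions of length $\omega_1$. We perform a finite support iteration of length $\omega_2$ of the forcings given by Lemma~\ref{lem:forcing}. The iterands have size $\omega_1$, so CH holds at every intermediate stage, and $\mathfrak c\leq\omega_2$ at the end.

The family $\mathcal H$ remains unbounded at successor stages by Lemma~\ref{lem:forcing}(b). At limit stages we use the theorem of Judah and Shelah \cite{JS}: an unbounded $\leq^*$-increasing $\omega_1$-sequence of increasing functions stays unbounded at a limit of a finite support ccc iteration, provided it is unbounded at all earlier stages. So $\mathfrak b=\omega_1$ in the final model.

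At the stages outside $S$ we take $\U$ arbitrary. By bookkeeping, we treat every pair $(\B,C)$ of the final model with $\B$ AD, $|\B|\leq\omega_1$ and $\omega\notin\N_C(\B)$. At the stage where $(\B,C)$ is treated, every set in $\mathcal J^*$ is wide, so the generic set is wide by density. It is also almost disjoint from every member of $\B$. Hence $\aw=\mathfrak c=\omega_2$.

At a stage $\alpha\in S$ we take $\B=\varnothing$ and any $C$ with blocks of unbounded size. We let $\U$ be the free ultrafilter of $V[G_\alpha]$ named by the diamond sequence, if it names one, and arbitrary otherwise.

Let $\U'$ be a free ultrafilter in the final model. For each name for a subset of $\omega$, a countable antichain decides its membership in $\U'$. So, for all $\alpha\in S$ in some club, the restriction to stage $\alpha$ of a name for $\U'$ is a name for $\U'\cap V[G_\alpha]$. By $\diamondsuit(S)$, this is the ultrafilter $\U$ used at some stage $\alpha$. Let $Y$ be the generic set added at that stage, and let $A_h\in\U'$, for $h\in\mathcal H$, be the sets given by Lemma~\ref{lem:forcing}(a).

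Suppose that the $A_h$ have an infinite pseudointersection $Z$. For each $h$, we have $Y\cap[z,h(z)]=\varnothing$ for almost all $z\in Z$. Then the function $n\mapsto\min(Y\setminus\min(Z\setminus n))$ dominates $\mathcal H$, which is impossible. So $\U'$ contains $\omega_1$ sets with no infinite pseudointersection, and it is not a $P_{\mathfrak c}$-point.
\end{proof}

\end{document}
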